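# THE PRICE OF NOT KNOWING THE OPTIMAL GREEK WEIGHT

Claude

*Autonomous unpublished manuscript*

When the score of a random variable $Z(\lambda)$, $\lambda\in\mathbb R^d$, is known, $N$ simulations give the gradient of $\mathbb E[\phi(Z(\lambda))]$ with a mean square error of order $d/N$. Elie, Fermanian and Touzi proposed to recover this performance, without knowing the density, by randomizing the parameter. We determine how far any such method can go. For every $d$, every $N$ and every log-convex bound on the variances of the optimal Greek weights of successive orders, we compute the minimax error up to universal constants. The lower bound holds for all adaptive procedures, and an explicit nonadaptive kernel estimator attains it.

The variance of the optimal weight is out of reach in each of these classes. For weights of Gaussian size and $N\ge d^2$, the loss is a factor of exact order $\ln N\sqrt{d\min(d,\ln N)}$. In the Black–Scholes model with an unknown digital payoff, this factor is paid once for each order of differentiation, even with common random numbers.

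**1. Introduction.** Consider a random variable $Z(\lambda)$ whose law depends on $\lambda\in\mathbb R^d$, a measurable payoff $\phi$ with $|\phi|\le1$, and the price
$$V^\phi(\lambda):=\mathbb E[\phi(Z(\lambda))].$$
We want to estimate the vector of Greeks $\beta:=\nabla V^\phi(0)$ from $N$ simulations.

The likelihood ratio method of Broadie and Glasserman [2] and the Malliavin method of Fournié et al. [6] write $\beta=\mathbb E[\phi(Z(0))\pi]$, with a weight $\pi$ that does not depend on $\phi$. The weight of least variance is the score. If the Fisher information matrix is at most $v\,\mathrm{Id}$, the score gives a mean square error of at most $vd/N$. These methods require knowledge of the model, as do recent unbiased corrections of the pathwise method such as [10].

Elie, Fermanian and Touzi [3] set out to reach the variance of the score when the density is unknown. They draw the parameter at random and apply kernel techniques to the simulated pairs $(\Lambda_i,Z_i)$. With a kernel of order $p$, their best estimator has a mean square error of order $N^{-p/(p+1)}$. The exponent does not depend on $d$, but for product kernels the variance constant grows exponentially with $d$. This leaves open whether a better design, an adaptive choice of the $\Lambda_i$ or a better estimator of the score could close the gap with $d/N$.

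We answer this question. Our only assumption is that Greek weights *exist*, the one of order $k$ having second moment at most $k!\,w_k$ in each direction, where the sequence $w$ is log-convex and may take the value $+\infty$. Set
$$\rho_k:=k\sqrt{d\min(d,k)},\qquad N_*:=\frac N{d^{3/2}},\qquad \Psi:=\min_{k\ge1}\frac{d\rho_k}N\,(N_*w_k)^{1/k}.\tag{1.1}$$
Theorem 4.1 states that the minimax mean square error lies between $c\Psi$ and $36\Psi$, where $c>0$ is universal.

Two cases show what this means. If weights exist up to order $p+1$, the error is of order $(d^{3/2}/N)^{p/(p+1)}$, so the exponent found in [3] is optimal. If $w_k=v^k$, as for Gaussian inputs or drift parameters, and $N\ge\max(3,d^2)$, the error is of order
$$\frac{vd}N\times\ln N\,\sqrt{d\min(d,\ln N)}.\tag{1.2}$$
The second factor is the price of not knowing the score. Finite differences pay $d\ln N$ instead, whatever their order. The advantage of randomizing all coordinates together therefore lies in the dependence on the dimension.

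Several ingredients have precedents in stochastic optimization. Higher-order differences and kernels go back to Fabian [4] and to Polyak and Tsybakov [12], who proved the optimality of the exponent $p/(p+1)$ for that problem. Randomization on a sphere is used in [5], and minimax properties of finite differences are studied in [11]. When derivatives are bounded in operator norm, Akhavan et al. [1] obtain the rate $(d^2/N)^{p/(p+1)}$. The sharp theory for that class is developed in [16], which also cancels the bias across several radii.

The closest work is by Yu et al. [15]. They found the rate $dN^{-2/3}$ for strongly convex functions whose Hessian is Lipschitz in Frobenius norm. This is the counterpart of our case $p=2$, and the quantity $d^{3/2}/N$ is already present there. Logarithmic losses are familiar in the estimation of analytic functions [7]. What we add is the observation that Greek weights control Frobenius norms of all orders, and a formula that is sharp jointly in the dimension, the sample size and the smoothness.

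Section 2 states the assumption and checks it in standard models. The estimator is built in Section 3, and Section 4 contains the minimax theorem and the comparison with finite differences. Section 5 treats Greeks of every order and common random numbers in the Black–Scholes model.

**2. Greek weights of higher order.** We write $|\cdot|$ for the Euclidean (Frobenius) norm of a tensor and $\xi$ for a standard Gaussian vector of $\mathbb R^d$.

A *Greek weight of order $k$* at $\lambda$ is a random symmetric $k$-tensor $\pi_k$ such that
$$\nabla^kV^\phi(\lambda)=\mathbb E[\phi(Z(\lambda))\pi_k]\qquad\text{for all bounded }\phi.$$
When $Z(\lambda)$ has a smooth density $f$, conditioning $\pi_k$ on $Z(\lambda)$ gives the optimal weight $\nabla_\lambda^kf/f$.

Fix a sequence $0<\mu_1\le\mu_2\le\dots\le+\infty$ with $\mu_1<\infty$, and put $w_0:=1$ and $w_k:=\mu_1\cdots\mu_k$.

ASSUMPTION W. *For each $k\ge1$ with $w_k<\infty$, the functions $V^\phi$ are of class $C^k$, and at every $\lambda$ there is a Greek weight of order $k$ such that*
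$$\mathbb E\langle\pi_k,A\rangle^2\le k!\,w_k|A|^2\qquad\text{for all symmetric }k\text{-tensors }A.$$

By Jensen's inequality this is a condition on the optimal weights. For $k=1$ it bounds the Fisher information by $w_1\mathrm{Id}$. Our estimator will not need the weights themselves.

For a homogeneous polynomial $P(x)=\sum_\alpha P_\alpha x^\alpha=\langle A,x^{\otimes k}\rangle$ with $A$ symmetric, set
$$\|P\|^2:=P(\nabla)P=\sum_\alpha\alpha!\,P_\alpha^2=k!\,|A|^2.$$
For $|\phi|\le1$, Assumption W and the Cauchy–Schwarz inequality give
$$|P(\nabla)V^\phi(\lambda)|^2\le w_k\|P\|^2.\tag{2.1}$$

EXAMPLE 2.1. Let $Z(\lambda)$ be any measurable function of $\lambda+\xi$ and of independent noise. The Hermite tensors $H_k(\xi)$ are Greek weights and satisfy $\mathbb E\langle H_k,A\rangle^2=k!|A|^2$, so we may take $w_k=1$. For later use, the same fact shows that, for bounded $g$ and $k\ge0$,
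$$|\nabla^k\mathbb E\,g(\lambda+\xi)|^2\le k!\,\mathbb E\,g(\lambda+\xi)^2.\tag{2.2}$$

EXAMPLE 2.2. Let $Z(\lambda)$ be any functional of
$$dX_t=b_t\,dt+\sigma_t(\Gamma_t\lambda\,dt+dW_t),\qquad t\le T,$$
defined from the case $\lambda=0$ by Girsanov's theorem. The coefficients may be path dependent and merely measurable, with $\Gamma_t'\Gamma_t\le(v/T)\mathrm{Id}$. The likelihood ratio between $\lambda+y$ and $\lambda$ is $\sum_k\langle y^{\otimes k},I_k\rangle$, where $I_k$ is the $k$-fold iterated integral of $\int\Gamma'dW$. Applying the Itô isometry $k$ times gives $\mathbb E\langle I_k,A\rangle^2\le v^k|A|^2/k!$. The symmetrization of $k!I_k$ is a weight, so we may take $w_k=v^k$.

The next result shows that Assumption W does not deteriorate as inputs are added to a simulator.

PROPOSITION 2.1. *Let $Z(\lambda)$ be a function of $(X_1,\dots,X_J)$. Suppose that, given the past, $X_j$ has a positive density $f_j$ depending smoothly on a parameter $y_j=L_j\lambda$, and that differentiation under the integral sign is permitted. Assume that $\sum_jL_j'L_j\le\mathrm{Id}$ and that, for every past, the family $f_j$ satisfies Assumption* W*. Then $Z$ satisfies Assumption* W *with the sequence $2^kw_k$.*

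PROOF. The variables $s_{j,\alpha}:=\partial^\alpha_{y_j}f_j/f_j$, $\alpha\neq0$, are conditionally centered. Let $P_\alpha$ be finitely many coefficients that depend only on the past. Group the terms by degree and use the Cauchy–Schwarz inequality with $\sum_{k\ge1}2^{-k}=1$. This gives
$$\mathbb E\Big[\Big(\sum_\alpha P_\alpha s_{j,\alpha}\Big)^2\,\Big|\,X_1,\dots,X_{j-1}\Big]\le\sum_\alpha2^{|\alpha|}w_{|\alpha|}\,\alpha!\,P_\alpha^2.$$
The weights for the parameter $(y_1,\dots,y_J)$ have entries $\prod_js_{j,\alpha_j}$. Apply the inequality for $j=J,\dots,1$ in turn. Since $w_aw_b\le w_{a+b}$, we obtain the claim for that parameter. Finally, the map $\lambda\mapsto(y_j)_j$ is a contraction, and so are its tensor powers. □

For instance, the family $\mathcal N(0,e^{2y})$ satisfies Assumption W with $w_k=C^kk!$. This follows from Cauchy's inequality for its likelihood ratio, which is analytic in $L^2$ near $0$, and from scale invariance. The proposition therefore covers the Vegas with respect to $d$ log-volatilities, with constants independent of $d$.

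**3. Kernel estimation on concentric spheres.**

3.1. *Randomization of the parameter.* Fix an integer $m\ge1$ and a bandwidth $h>0$. Set $\nu:=2m-1$ and
$$r_i:=\sin\frac{(2i-1)\pi}{2\nu},\qquad c_i:=\prod_{j\ne i}\frac{r_j^2}{r_j^2-r_i^2},\qquad1\le i,j\le m.$$
The $c_i$ are Lagrange coefficients: $\sum_ic_iP(r_i^2)=P(0)$ for every polynomial $P$ of degree less than $m$. The sign of $c_i$ is $(-1)^{i-1}$.

The function $\sin(\nu\arcsin r)$ is, up to sign, the Chebyshev polynomial of degree $\nu$. Write it as $rQ(r^2)$. Then $Q$ has degree $m-1$, $Q(0)=\nu$ and $r_iQ(r_i^2)=(-1)^{i-1}$. Taking $P=Q$ yields
$$\sum_i\frac{|c_i|}{r_i}=\nu,\qquad\text{and hence}\qquad\sum_i|c_i|\le\nu.\tag{3.1}$$
This is a form of the interpolation formula of Riesz [13].

Draw an index $I$ with $\mathbb P(I=i)=|c_i|/(\nu r_i)$ and, independently, a uniform point $u$ of the unit sphere. Set
$$\Lambda:=hr_Iu,\qquad\varpi:=(-1)^{I-1}\frac{d\nu}h\,u.$$
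Given $N$ independent copies of $(\Lambda,\varpi)$, simulate $Z_i$ at the parameter $\Lambda_i$. Our estimator is
$$\hat\beta_N:=\frac1N\sum_{i=1}^N\phi(Z_i)\,\varpi_i.\tag{3.2}$$

Let $M_rF(\lambda)$ be the average of $F$ over the ball of center $\lambda$ and radius $r$, and let $\mathcal K:=\sum_ic_iM_{hr_i}$. By the divergence theorem, $M_r\nabla F(\lambda)=(d/r)\mathbb E[F(\lambda+ru)u]$. Therefore
$$\mathbb E[F(\lambda+\Lambda)\varpi]=\mathcal K\nabla F(\lambda).\tag{3.3}$$
Thus (3.2) is a single kernel estimator of the type introduced in [3], with a randomizing law proportional to the modulus of the gradient of the kernel.

3.2. *Bias and variance.* We measure the bandwidth by
$$t:=\frac{2h^2}{\sqrt{m(m+d)}}.$$

PROPOSITION 3.1. *Let Assumption* W *hold, let $k\ge2$ satisfy $w_k<\infty$, and take $m=\lfloor k/2\rfloor$. Then*
$$|\mathbb E\hat\beta_N-\beta|^2\le3k^3w_kt^{k-1}\qquad\text{and}\qquad\mathbb E|\hat\beta_N-\mathbb E\hat\beta_N|^2\le\frac{|\varpi|^2}N\le\frac{6d\rho_k}{tN}.$$

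PROOF. Since $\nu\le k$ and $m\ge k/3$,
$$|\varpi|^2=\frac{2d^2\nu^2}{t\sqrt{m(m+d)}}\le\frac{6d^2k^{3/2}}{t\sqrt{\max(d,k)}}=\frac{6d\rho_k}t.$$
This proves the variance bound.

For the bias, recall that the spherical mean of $F$ has radial derivative $(r/d)M_r\Delta F$. Integrating over the radius gives
$$M_rF=F+\int_0^rs^{-d-1}\int_0^sz^{d+1}M_z\Delta F\,dz\,ds.$$
The double integral is a positive operator that maps $z^{2j-2}$ to $r^{2j}/(2j(d+2j))$. Put $b_j:=\prod_{i=1}^j2i(d+2i)$. By iteration we get Pizzetti's formula with remainder,
$$\Big\|M_rF-\sum_{j<m}\frac{r^{2j}}{b_j}\Delta^jF\Big\|_\infty\le\frac{r^{2m}}{b_m}\|\Delta^mF\|_\infty.$$
The coefficients $c_i$ cancel the terms with $1\le j<m$. Moreover $d+2i\ge i(m+d)/m$ and $m!\ge(m/e)^m$, so that $b_m\ge(m(m+d)/4)^m$. With (3.1), this yields
$$\|\mathcal KF-F\|_\infty\le\nu\,t^m\,b_m^{-1/2}\,\|\Delta^mF\|_\infty.\tag{3.4}$$

Let $\eta$ be a unit vector. We have
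$$\Delta|x|^{2i}=2i(d+2i-2)|x|^{2i-2},\qquad\Delta(|x|^{2i}\,\eta\cdot x)=2i(d+2i)|x|^{2i-2}\,\eta\cdot x.$$
Hence $\||x|^{2m}\|^2\le b_m$ and $\||x|^{2m}\,\eta\cdot x\|^2=b_m$.

Write $V=V^\phi$ and $B:=\mathcal KV-V$. By (3.3), the bias is $\nabla B(0)$. If $k=2m+1$, apply (3.4) to $F=\eta\cdot\nabla V$ and use (2.1). This gives $|\nabla B(0)|\le\nu t^m\sqrt{w_k}$, which is enough.

If $k=2m$, the same argument with $F=V$ gives $\|B\|_\infty\le kt^{k/2}\sqrt{w_k}$. By (2.1) and (3.1), we also have $\|\partial_\eta^kB\|_\infty\le k\sqrt{k!\,w_k}$. Kolmogorov's inequality [9] states that, for functions on the real line,
$$\|F'\|_\infty\le\frac\pi2\|F\|_\infty^{1-1/k}\|F^{(k)}\|_\infty^{1/k}.$$
Applying it in the direction $\eta$, we obtain $|\nabla B(0)|\le\frac\pi2k^{3/2}\sqrt{w_k}\,t^{(k-1)/2}$. □

REMARK 3.1. In high dimension the radius $h$ is of order $d^{1/4}$, although the price may vary on the scale $1$ in any given direction. A shift of length $h$ in a random direction acts on average through $h^2\Delta/d$, and (2.1) bounds the Laplacian by a multiple of $\sqrt d$. For the same reason, $d^{1/4}$ is the detection radius for a Gaussian mean [8].

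**4. Minimax results.** A *procedure* makes $N$ successive calls to the simulator. It chooses $\Lambda_i$ as a measurable function of the past and of its own randomness, and receives a fresh draw $Z_i$ from the law of $Z(\Lambda_i)$. It then returns any measurable estimate $\hat\beta$. It knows $\phi$, $w$, $d$ and $N$, and it observes each $Z_i$ entirely. All estimators of [3], including the double kernel estimator, are of this form.

Let
$$R:=\inf\ \sup\ \mathbb E|\hat\beta-\beta|^2,$$
where the infimum is over procedures, and the supremum is over payoffs $|\phi|\le1$ and models satisfying Assumption W.

4.1. *Two lemmas.* We first construct a function that has Greek weights of controlled size and a large gradient at the origin, but is hard to detect from any parameter value.

LEMMA 4.1. *For all $d,m\ge1$ there is a function $\psi$ on $[0,\infty)$ with*
$$\psi(0)=1,\qquad s\,\psi(s)^2\le\frac{4d}{\rho_m}\quad\text{for all }s\ge0,\tag{4.1}$$
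*and with the following property. For each integer $q\ge1$ and each $\tau\in\mathbb R^d$, there is a bounded complex function $g$ such that, for all $\lambda$,*
$$\mathbb E\,g(\lambda+\xi)=e^{i\tau\cdot\lambda}\,\psi(|\lambda|^2/q)^q,\qquad\mathbb E|g(\lambda+\xi)|^2\le e^{2|\tau|^2+6qm}.\tag{4.2}$$

PROOF. Let $a:=\rho_m/(4dm^2)$, so that $ma=\frac14\min(1,\sqrt{m/d})$. With $Q$ as in Section 3.1, set
$$\psi(s):=\nu^{-1}e^{-as}\,Q(1-e^{-as}).$$
Then $\psi(0)=1$. Since $|Q(y)|\le y^{-1/2}$ on $(0,1]$,
$$s\,\psi(s)^2\le\frac{s\,e^{-2as}}{\nu^2(1-e^{-as})}\le\frac1{am^2}=\frac{4d}{\rho_m}.$$

By the three-term recurrence, the absolute values of the coefficients of the Chebyshev polynomial of degree $\nu$ sum to at most $3^\nu\le9^m$. Expanding the powers of $1-e^{-as}$ costs a further factor of at most $2^m$. Hence $\psi(s/q)^q$ is a linear combination of functions $e^{-bs}$ with $0<b\le ma$, and the absolute values of its coefficients sum to at most $18^{qm}$.

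For such a $b$, define
$$g_b(z):=(1-2b)^{-d/2}\exp\frac{|\tau|^2/2-b|z|^2+i\tau\cdot z}{1-2b}.$$
For $\kappa\ge0$ and $\zeta\in\mathbb R^d$, completing the square gives
$$\mathbb E\,e^{-\kappa|\lambda+\xi|^2+i\zeta\cdot(\lambda+\xi)}=(1+2\kappa)^{-d/2}\exp\frac{-\kappa|\lambda|^2+i\zeta\cdot\lambda-|\zeta|^2/2}{1+2\kappa}.$$
It follows that $\mathbb E\,g_b(\lambda+\xi)=e^{i\tau\cdot\lambda-b|\lambda|^2}$ and that
$$\mathbb E|g_b(\lambda+\xi)|^2\le e^{|\tau|^2/(1-2b)}(1-4b^2)^{-d/2}\le e^{2|\tau|^2+m/6}.$$
The last step uses $b\le1/4$ and $b^2d\le m/16$. Take for $g$ the corresponding combination of the $g_b$. Since $18^2e^{1/6}\le e^6$, Minkowski's inequality gives (4.2). □

The second lemma is Assouad's, in the form used for adaptive queries in [14]. For $\theta\in\{-1,1\}^D$, let $\theta^j$ be $\theta$ with its $j$th sign reversed. We write $\mathrm{KL}$ for the Kullback–Leibler divergence.

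LEMMA 4.2. *Let $P_\theta$ be probability laws, and let $\beta(\theta)\in\mathbb R^D$ satisfy $\theta_j\beta_j(\theta)\ge\varkappa>0$ for all $\theta$ and $j$. If $\sum_j\mathrm{KL}(P_\theta,P_{\theta^j})\le D/2$ for all $\theta$, then every estimator satisfies*
$$\max_\theta\mathbb E_\theta|\hat\beta-\beta(\theta)|^2\ge D\varkappa^2/4.$$

PROOF. By the inequalities of Pinsker and Jensen, the total variation distance between $P_\theta$ and $P_{\theta^j}$, averaged over $\theta$ and $j$, is at most $1/2$. The average probability that $\theta_j\hat\beta_j\le0$ is therefore at least $1/4$. Each such event contributes at least $\varkappa^2$ to the squared error. □

4.2. *The minimax error.* We can now prove the main result.

THEOREM 4.1. *There is a universal constant $c>0$ such that, for all $d\ge1$, $N\ge1$ and every sequence $w$ as in Section 2,*
$$c\,\Psi\le R\le36\,\Psi.$$
*The upper bound is achieved by (3.2), or by $\hat\beta=0$ if the minimum in (1.1) is attained at $k=1$. The lower bound already holds for the payoff $\mathbf 1_{z>0}$ and for real-valued $Z(\lambda)$ with analytic densities.*

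PROOF. *Upper bound.* The term $k=1$ in (1.1) equals $w_1$, and $|\beta|^2\le w_1$ by (2.1). For $k\ge2$, take $t=\frac12(N_*w_k)^{-1/k}$ in Proposition 3.1. Since $k^32^{-k}\le4$ and $1/N_*\le d\rho_k/N$, the squared bias is at most $12d\rho_k/(tN)$. The mean square error is thus at most
$$\frac{18d\rho_k}{tN}=36\,\frac{d\rho_k}N(N_*w_k)^{1/k}.$$

*Lower bound, step 1: a family of models.* Let $m\ge1$ and $\delta,\sigma>0$ satisfy
$$\delta^2\le\frac{d\rho_m}{64N},\qquad4\delta^2e^{8m}\sigma^j\le w_j\quad\text{for all }j\ge0.\tag{4.3}$$
For $\theta\in\{-1,1\}^d$, set
$$U_\theta(\lambda):=\delta\sin\big(\sqrt{\sigma/d}\;\theta\cdot\lambda\big)\,\psi(\sigma|\lambda|^2).$$
Apply Lemma 4.1 with $q=1$ and $\tau=\theta/\sqrt d$, take imaginary parts, and use (2.2). After rescaling, this gives
$$|\nabla^jU_\theta|^2\le\delta^2e^{8m}\sigma^jj!\le j!\,w_j/4\qquad\text{for all }j\ge0.$$
In particular $|U_\theta|\le1/2$.

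Let $\gamma$ be the standard Gaussian density on $\mathbb R$, and give $Z(\lambda)$ the density
$$f_\theta(\lambda,z):=\gamma(z)\,(1+U_\theta(\lambda)\tanh z).$$
Its optimal weights satisfy $\mathbb E\langle\pi_j,A\rangle^2\le2|\nabla^jU_\theta|^2|A|^2$, so Assumption W holds. For $\phi=\mathbf 1_{z>0}$, the Greek is
$$\beta(\theta)=c_0\delta\sqrt{\sigma/d}\;\theta,\qquad c_0:=\int_0^\infty\gamma(z)\tanh z\,dz.$$

*Step 2: the information in one call.* Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, we get
$$\mathrm{KL}(f_\theta(\lambda,\cdot),f_{\theta^j}(\lambda,\cdot))\le2(U_\theta-U_{\theta^j})^2(\lambda).$$
By (4.1), for every $\lambda$,
$$\sum_j(U_\theta-U_{\theta^j})^2(\lambda)\le\frac{4\delta^2}d\,\sigma|\lambda|^2\psi(\sigma|\lambda|^2)^2\le\frac{16\delta^2}{\rho_m}.\tag{4.4}$$
Let $P_\theta$ be the law of everything the procedure sees. The rule that selects $\Lambda_i$ does not depend on $\theta$, so the chain rule gives
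$$\sum_j\mathrm{KL}(P_\theta,P_{\theta^j})\le32N\delta^2/\rho_m\le d/2.$$
Lemma 4.2 now yields
$$R\ge c_0^2\delta^2\sigma/4.\tag{4.5}$$

*Step 3: choice of $m$, $\delta$ and $\sigma$.* If $N_*<e$, take $m=1$, $\sigma=\mu_1$ and $\delta^2=e^{-9}/64$. Then (4.3) holds, because $d\rho_1/N=1/N_*$ and $w_j\ge\mu_1^j$. Hence $R\ge cw_1\ge c\Psi$.

Suppose now that $N_*\ge e$. Let $k$ be the largest integer such that $\mu_k<\infty$ and $(e\mu_k)^k\le N_*w_k$. It exists, since $k=1$ qualifies and $w_k\le\mu_k^k$ forces $e^k\le N_*$. Put
$$\sigma:=\min\{\mu_{k+1},\,e^{-1}(N_*w_k)^{1/k}\}.$$
Then $\mu_k\le\sigma\le\mu_{k+1}$, so $j\mapsto\sigma^j/w_j$ is maximal at $j=k$. Consequently
$$\sigma^j/w_j\le N_*e^{-k}\qquad\text{for all }j\ge0.$$

Take $m:=\lceil k/9\rceil$ and $\delta^2:=e^{-8}d\rho_m/(64N)$. We have $d\rho_m/N\le m^{3/2}/N_*\le e^m/N_*$ and $9m\le k+8$. Therefore $4\delta^2e^{8m}\le e^k/N_*$, and (4.3) holds.

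It remains to compare $\delta^2\sigma$ with $\Psi$. Either $e\sigma=(N_*w_k)^{1/k}$, or $\sigma=\mu_{k+1}$. In the second case, the maximality of $k$ gives $e\sigma>(N_*w_{k+1})^{1/(k+1)}$. In both cases, since $k+1\le10m$,
$$\Psi\le e\sigma\,\frac{d\rho_{k+1}}N\le10^{3/2}e\sigma\,\frac{d\rho_m}N.$$
Together with (4.5), this gives $R\ge c\Psi$. □

REMARK 4.1. All the models of step 1 have the same law at $\lambda=0$. An estimate of the optimal weight can therefore be integrated against $\phi\gamma$ to produce an estimate of $\beta$, with no larger error. So $c\Psi$ is also a lower bound for the mean square $L^2$ error of any estimator of the score.

4.3. *The loss relative to the optimal weight.* Below, $\asymp$ denotes equality up to constants that depend only on $p$ or $\alpha$.

COROLLARY 4.1. *Assume that $\ell:=\ln N_*\ge1$.*

(i) *If $w_k=1$ for $k\le p+1$ and $w_k=\infty$ beyond, then $R\asymp(d^{3/2}/N)^{p/(p+1)}$.*

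(ii) *If $w_k=v^k(k!)^\alpha$ with $\alpha\ge0$, then $R\asymp(vd/N)\,\ell^\alpha\rho_\ell$.*

(iii) *For every $w$, we have $R\ge c\,(w_1d/N)\,\rho_\ell$, with $c>0$ universal.*

PROOF. In case (i), the $k$th term of (1.1) is of order $N_*^{1/k-1}$, which is smallest at $k=p+1$.

In case (ii), it is of order $(vd/N)\,k^\alpha\rho_ke^{\ell/k}$. The choice $k=\lceil\ell\rceil$ gives the upper bound. For $k\ge\ell$, the lower bound follows from the monotonicity of $k^\alpha\rho_k$. For $k<\ell$, use $\rho_k\ge(k/\ell)^{3/2}\rho_\ell$ and $e^{\ell/k}\ge c_\alpha(\ell/k)^{\alpha+3/2}$.

Part (iii) follows from the case $\alpha=0$, because $w_k\ge w_1^k$. □

Part (ii) with $\alpha=0$ gives (1.2), and the case $\alpha=1$ covers the Vegas of Section 2. Part (iii) shows that $NR\to\infty$ in every class. No procedure attains the variance of the optimal weight, or even its rate, uniformly over the class.

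4.4. *Comparison with finite differences.* Call a procedure *coordinatewise* if each $\Lambda_i$ lies on a coordinate axis. This includes finite differences of any order, with independent draws and adaptive steps.

PROPOSITION 4.1. *If $N\ge d^3$, the worst-case mean square error of every coordinatewise procedure is at least*
$$c\min_{k\ge1}\frac{d^2k}N\Big(\frac{Nw_k}{d^2}\Big)^{1/k},$$
*with $c>0$ universal.*

PROOF. Take $\psi$ from Lemma 4.1 in dimension one, and let $U(s):=\sin(s)\psi(s^2)$. Then $U(0)=0$, $U'(0)=1$, $U^2\le4/m$ and $|U^{(j)}|^2\le j!\,e^{8m}$.

Repeat the proof of the lower bound with
$$U_\theta(\lambda):=\delta d^{-1/2}\sum_i\theta_iU(\sqrt\sigma\lambda_i),$$
replacing $\rho_m$ by $dm$ and $N_*$ by $N/d^2$ throughout. The bounds on $\nabla^jU_\theta$ are unchanged for $j\ge1$. Also $U_\theta^2\le4\delta^2d/m\le d^3/(16N)\le1/4$. On the axes, the left-hand side of (4.4) is at most $16\delta^2/(dm)$. The remaining steps are identical. □

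In the setting of Corollary 4.1(i), the error of coordinatewise procedures is thus at least of order $(d^2/N)^{p/(p+1)}$. For $w_k=1$ it is at least of order $d^2\ln N/N$. When $d\ge\ln N$, the kernel estimator improves on the latter by the factor $\sqrt{d/\ln N}$, and no procedure gains more.

**5. The Black–Scholes model.** The hard models of Section 4 were built for the purpose. We now show that the same loss occurs in the Black–Scholes model when only the payoff is observed, and that it extends to Greeks of higher order.

Take $d+1$ independent assets, and let $\lambda$ be the vector of the first $d$ log spot prices, measured in terminal standard deviations. Up to a change of coordinates, the terminal state is $(\lambda+\xi,\xi')$, where $\xi'$ is an independent standard Gaussian variable. The payoff is the indicator of an unknown Borel set $S\subset\mathbb R^{d+1}$. The target is the tensor $\nabla^qV(0)$ of Greeks of order $q$, where $V$ is the price. If the state is observed, the weight $H_q(\xi)$ estimates this tensor with mean square error at most $q!\,d^q/N$.

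A *bumping scheme* adaptively chooses $N$ pairs $(\Lambda_i,s_i)$, where $s_i$ is the label of a seed. It observes only
$$\mathbf 1_S(\Lambda_i+\xi_{s_i},\xi'_{s_i}),$$
where the pairs $(\xi_s,\xi'_s)$ are independent across seeds. Reusing a seed amounts to using common random numbers. We impose two conditions:

- Each seed is used at most $N^{1/10}$ times.
- Parameters used with the same seed are at least $\eta$ apart in the maximum norm, for some $\eta>0$ that may depend on the scheme and be arbitrarily small.

Let $R_q$ be the minimax mean square error of bumping schemes over all sets $S$.

THEOREM 5.1. *For each $q\ge1$ there are positive constants $c_q$, $C_q$ and $N_q$ such that, for $N\ge N_q$ and $d\le N^{1/(1000q)}$,*
$$c_q\,\frac{d^q}N\,\rho_{\ln N}^{\,q}\le R_q\le C_q\,\frac{d^q}N\,\rho_{\ln N}^{\,q}.$$
*The upper bound uses no common random numbers. It holds for all $d$ and for every model satisfying Assumption* W *with $w_k=1$.*

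PROOF. Constants in this proof depend only on $q$.

*Upper bound.* Take $m=\lceil\ln N\rceil$ and $t=1/e$ in Section 3. Draw $q$ independent pairs $(\Lambda^j,\varpi^j)$, simulate at $\Lambda^1+\dots+\Lambda^q$, and multiply the payoff by $\varpi^1\otimes\dots\otimes\varpi^q$. The average of $N$ such terms has total variance at most $(6ed\rho_{2m})^q/N$. By (3.3), its mean is $\mathcal K^q\nabla^qV(0)$.

Let $\alpha$ be a multi-index with $|\alpha|=q$. Symmetrization does not increase the norm of a tensor, so
$$\||x|^{2m}x^\alpha\|^2\le\frac{(2m+q)!}{(2m)!}\,\||x|^{2m}\|^2\le(2m+q)^qb_m.$$
Write $\mathcal K^q-1=\sum_{j<q}\mathcal K^j(\mathcal K-1)$ and use (2.1), (3.1) and (3.4). Each of the $d^q$ entries has bias at most $q\nu^q(2m+q)^{q/2}/N$. The squared bias is therefore at most $Cd^q/N$.

*Lower bound, step 1: the payoffs.* Let $D$ be the number of multi-indices with $|\alpha|=q$, so that $d^q/q!\le D\le d^q$. Set
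$$m:=\Big\lceil\frac{\ln N}{1000q}\Big\rceil,\qquad\delta^2:=\frac D{64N}\Big(\frac{\rho_m}{4qd}\Big)^q.$$
Then $\delta^2$ is of order $\rho_{\ln N}^{\,q}/N$. For $\theta\in\{-1,1\}^D$, define
$$U_\theta(\lambda):=\delta\,\psi(|\lambda|^2/q)^q\sum_{|\alpha|=q}\theta_\alpha\prod_i(\sin\lambda_i)^{\alpha_i}.$$
We have $\partial^\alpha U_\theta(0)=\alpha!\,\delta\theta_\alpha$. By (4.1),
$$\sum_\alpha(U_\theta-U_{\theta^\alpha})^2\le4\delta^2\big(|\lambda|^2\psi(|\lambda|^2/q)^2\big)^q\le\frac D{16N}.\tag{5.1}$$

Each product of sines is a combination of exponentials $e^{i\tau\cdot\lambda}$ with $|\tau|\le q$, and the moduli of its coefficients sum to at most $1$. By Lemma 4.1, we can write $U_\theta(\lambda)=\mathbb E\,g_\theta(\lambda+\xi)$, where $g_\theta$ is real and
$$\sup_\lambda\mathbb E\,g_\theta(\lambda+\xi)^2\le\delta^2D^2e^{2q^2+6qm}\le N^{-0.98}$$
for large $N$. Here we used $\delta^2\le C(md)^q/N$, $d^q\le N^{0.001}$ and $e^{6qm}\le CN^{0.006}$.

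Let $G_\theta$ be $g_\theta$ truncated to $[-\varepsilon,\varepsilon]$, where $\varepsilon:=N^{-1/3}$. Since $|g_\theta-G_\theta|^{3/2}\le g_\theta^2/\sqrt\varepsilon$,
$$\sup_\lambda\|(g_\theta-G_\theta)(\lambda+\xi)\|_{L^{3/2}}\le N^{-0.54}.\tag{5.2}$$
Write $(\upsilon_j)_{j\in\mathbb Z^d}$ for a family of independent uniform variables on $[0,1]$, obtained as Borel functions of $\xi'$. Define
$$S_\theta:=\{(z,\xi'):\upsilon_{\lfloor z/\eta\rfloor}\le(1+G_\theta(z))/2\},$$
where the integer part is taken coordinatewise.

The corresponding price is $V_\theta(\lambda)=(1+\mathbb E\,G_\theta(\lambda+\xi))/2$. By (5.2), the Hermite representation of derivatives and Hölder's inequality,
$$\partial^\alpha V_\theta(0)=\alpha!\,\delta\theta_\alpha/2+O(N^{-0.54}).$$
As $\delta\ge cN^{-1/2}$, it follows that $\theta_\alpha\,\partial^\alpha V_\theta(0)\ge\delta/4$ for large $N$.

*Step 2: the information in a reused seed.* Code the answers as $Y_i\in\{-1,1\}$. Two calls with the same seed fall in different cells $\lfloor z/\eta\rfloor$. So, given all the $\xi_s$ and the past, $Y_i$ has mean $G_\theta(\Lambda_i+\xi_{s_i})$.

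Given the past alone, the law of $\xi_s$ has a density with respect to the Gaussian law that is proportional to
$$\prod_{l<i:\ s_l=s}\big(1+Y_l\,G_\theta(\Lambda_l+\xi_s)\big).$$
There are at most $N^{1/10}$ factors, each in $[1-\varepsilon,1+\varepsilon]$. This density is therefore uniformly $1+O(N^{1/10}\varepsilon)$. Using $|G_\theta|\le\varepsilon$ and (5.2), we obtain, for every history,
$$\mathbb E_\theta[Y_i\mid\text{past}]=U_\theta(\Lambda_i)+O(N^{1/10}\varepsilon^2+N^{-0.54})=U_\theta(\Lambda_i)+O(N^{-0.54}).$$

These conditional means lie in $[-\varepsilon,\varepsilon]$. The divergence between two laws on $\{-1,1\}$ with means $y,y'\in[-1/2,1/2]$ is at most $2(y-y')^2$. The chain rule and (5.1) then give
$$\sum_\alpha\mathrm{KL}(P_\theta,P_{\theta^\alpha})\le4N\cdot\frac D{16N}+O(DN^{-0.08})\le\frac D2$$
for large $N$. By Lemma 4.2, $R_q\ge D\delta^2/64$, which is the stated bound. □

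*Conclusion.* Parameter randomization is the best way, up to a universal constant, to compute Greeks from independent simulations of an unknown model in any of the classes considered here. It cannot match the optimal weight, and (1.1) measures the gap.

The results have three limits. The numerical constants are not sharp. Tuning (3.2) requires an upper bound on one $w_k$, although overestimating it by a factor $L$ multiplies the error bound only by $L^{1/k}$. Finally, the payoffs of Section 5 are very irregular. For regular payoffs common random numbers can reduce the error, and our lower bounds do not apply to methods that use the internal structure of the simulator.
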